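\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,mathtools,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumA}{A1}
\newtheorem*{assumL}{L$(B,b)$}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\rmd}{\,\mathrm d}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\low}{\mu_{\mathrm{low}}}
\newcommand{\up}{\mu_{\mathrm{up}}}
\newcommand{\wmax}{w_{\max}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\Lcov}{\mathcal L^{\mathrm{cov}}}
\newcommand{\Llen}{\mathcal L^{\mathrm{len}}}
\newcommand{\Lend}{\mathcal L^{\mathrm{end}}}
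\newcommand{\RR}{\mathcal R}
\newcommand{\Rval}{\mathcal R^{\mathrm{val}}}
\newcommand{\qh}{\widehat q}

\title{Conformalized Quantile Regression and Joint Minimax Limits of\\
Learning and Calibration under Arbitrary Known Covariate Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the cost of distribution-free validity for prediction intervals under a known covariate shift, with no bound or moment condition on the likelihood ratio.
The cost is an explicit modulus of the ratio, never larger than $\sqrt{(1+\chi^2)/m}$ for $m$ observations.
A clipped form of split conformalized quantile regression (CQR) attains it in every $L^p$ norm.
Conversely, for $\alpha<1/2$, every valid interval rule has a root mean square conditional coverage error of this order at every atomless conditional law, even if it is given the oracle interval.
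Up to sample splitting, the joint minimax risk of score learning and calibration is therefore the unconstrained risk plus this modulus.
For expected loss the same statement is false, and we find the exact order when the ratio is bounded.
We also obtain sharp rates for H\"older quantiles of any smoothness, and we solve the $K$-threshold benchmark of Isaev et al.\ for all $p\in[1,\infty]$, in expectation and with high probability.
\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} 62G08, 62G15, 62C20.

\section{Introduction}

Suppose that the observed pairs follow $P_X\otimes\Pi$ and the test pair follows $Q_X\otimes\Pi$, where $\Pi$ is the conditional law of $Y$ given $X$.
If $w=\mathrm dQ_X/\mathrm dP_X$ is known, weighted conformal prediction \cite{vovk,tibshirani} produces a set $\CC$ with
\begin{equation}\label{eq:valid}
\PP\{Y\in\CC(X)\}\ge1-\alpha\qquad\text{for every kernel }\Pi .
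\end{equation}
This does not tell us how far the realized profile $\Cov_\CC(x)=\Pi_x(\CC(x))$ is from $1-\alpha$, or how long the set is.

Isaev, Conrad, Belomestny, Moulines and Samsonov \cite{isaev} studied both questions for weighted split CQR \cite{romano}.
Write $\chi^2=\chi^2(Q_X\Vert P_X)$.
With $m$ calibration pairs and failure probability of order $e^{-u}$, they bound the $L^p(Q_X)$ errors of coverage and length by a multiple of
\begin{equation}\label{eq:old}
\wmax^{1/p}\,\epsilon_p+\sqrt{\frac{(1+\chi^2)u}{m}}+\frac{\wmax u}{m},
\end{equation}
where $\epsilon_p$ is the $L^p(P_X)$ error of the fitted quantiles.
They assume $w\le\wmax$ and a localization condition.
Their lower bounds concern a fixed score and two constructed pairs of marginals, and they leave open the joint minimax analysis of score learning and calibration.
Fixed-score bounds cannot settle that problem, since they rely on kernels for which the score is wrong.
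A correct score is accurate without any calibration.

We show that the calibration term is forced by \eqref{eq:valid} itself, and that its order is
\begin{equation}\label{eq:Delta}
\Delta(t)\coloneqq\sup\Bigl\{\int\xi\rmd Q_X:\ 0\le\xi\le1,\ t\int\xi^2\rmd P_X\le1\Bigr\}
\le\sqrt{\frac{1+\chi^2}{t}} .
\end{equation}
This modulus tends to zero for every $Q_X\ll P_X$.
Let $\RR_N$ be the minimax root mean square risk over a class of kernels, based on $N$ observations.
Let $\Rval_N$ be the same risk when only rules satisfying \eqref{eq:valid} compete.
Our main result, Theorem~\ref{th:joint}, is
\begin{equation}\label{eq:main}
c\,\{\RR_N+\Delta(N)\}\le\Rval_N,
\qquad
\Rval_{n+m}\le C\,\{\RR_n+\Delta(m)\}.
\end{equation}
It holds for all marginals, all sample sizes, all $p\in[1,\infty]$, and every class satisfying the mass conditions stated there.
The competing rules need not be conformal or split the data.

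The paper contains the following results:
\begin{itemize}
\item coverage and length bounds for a valid CQR rule, in which $3\Delta(m/u)$ replaces the last two terms of \eqref{eq:old} and no envelope is assumed (Proposition~\ref{prop:cal}, Theorem~\ref{th:upper});
\item a lower bound at each individual kernel, the joint characterization \eqref{eq:main}, and a proof that expected loss behaves differently (Theorems~\ref{th:price} and~\ref{th:joint}, Proposition~\ref{prop:mean});
\item matching fixed-score bounds for a scalar threshold and arbitrary marginals, and for $K$ thresholds in all $L^p$ norms (Theorem~\ref{th:fixed});
\item sharp joint rates for H\"older quantiles, based on an estimator that needs no assumption on the design (Theorem~\ref{th:lp}, Corollary~\ref{cor:holder}).
\end{itemize}

\section{Related Work}

\paragraph{CQR efficiency and conditional profiles}
Our setting, our mass condition, and the comparison of fitted and oracle score distributions come from \cite{isaev}.
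Min et al.\ \cite{min} decompose conditional miscoverage for a broad family of conformal methods.
Ohn \cite{ohn} obtains minimax rates for conformal highest-density sets under a regular design without shift.
Li \cite{li} identifies the rule of least expected size among those valid over a class of weighted laws containing the covariate shift model.
Our lower bound asks for validity only in the i.i.d.\ model, and it concerns the realized profile.
Its change of measure is in the spirit of the constrained risk inequality of Brown and Low \cite{brownlow}.
The perturbation is L\'evy's example for the universal chord theorem \cite{levy}.

\paragraph{Covariate shift}
Wang and Goel \cite{wanggoel} clip the ratio and raise the nominal level by the clipped mass.
Pournaderi \cite{pour1} proves explicit training-conditional bounds on marginal coverage by applying one concentration inequality at a population quantile, and also optimizes a clipping level.
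For bounded ratios those bounds have a better dependence on $\alpha$ than ours.
Proposition~\ref{prop:cal} combines these two devices with conformal risk control \cite{crc}; what we add is the optimality of the resulting rate.
The modulus \eqref{eq:Delta} is the classical $K$-functional of $w$ between $L^1$ and $L^2$ \cite{holmstedt}, and our clipping equation has the form used in tuning-free Huber estimation \cite{huber}.
Gaussian and stable limits for the unclipped rule are derived in \cite{pour2}.

\paragraph{Fixed-score calibration limits}
Areces et al.\ \cite{areces} give lower bounds without shift.
For scalar thresholds, \cite{pour1} proves a lower bound of order $\sqrt{(1+\chi^2)/m}$ with constant probability, for bounded $w$ and large $m$; see also \cite{pour3}.
Theorem~\ref{th:fixed}(a) removes both conditions and finds the dependence on the confidence level.
The $K$-threshold bounds of \cite{isaev} match for fixed finite $p$, fixed confidence, $K\ge23$ and large $m$.

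\paragraph{Quantile endpoint estimation}
Local polynomial quantile regression goes back to Chaudhuri \cite{chaudhuri}.
For mean regression, Ma et al.\ \cite{ma} show that $n/\wmax$ is the effective sample size in reproducing kernel spaces.
Rates expressed through the local source mass appear in \cite{pathak,shz,zam}, and our local bandwidth follows the same principle.
Theorem~\ref{th:lp} treats every smoothness and every design at the critical exponent $2+d/\beta$.
Its proof uses barycentric spanners \cite{ak}.

\section{Split CQR}

Let $\mathcal X$ be a measurable space, let $Y$ be real, and let $Q_X\ll P_X$.
Fix $\alpha\in(0,1)$ and put $\tau=1-\alpha$.
We write $\|\cdot\|_p$ for the norm of $L^p(Q_X)$.
Expectations of functions of $w$ are taken under $P_X$.
The conditional quantiles of orders $\alpha/2$ and $1-\alpha/2$ are $f^\star_-$ and $f^\star_+$, and $\CC^\star=[f^\star_-,f^\star_+]$ is the oracle interval.
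A kernel is \emph{atomless} if $\Pi_x$ has no atom for $P_X$-almost every $x$.

\begin{assumA}
There are $0<\low\le\up<\infty$ and $r_0>0$ such that, for $P_X$-almost every $x$, each interval $I$ has $\Pi_x(I)\le\up|I|$, and each interval $I$ of length at most $r_0$ with an endpoint at $f^\star_-(x)$ or $f^\star_+(x)$ has $\Pi_x(I)\ge\low|I|$.
\end{assumA}

A \emph{rule} maps a source sample, an independent random seed and a point $x$ measurably to endpoints $f_\pm(x)\in[-\infty,\infty]$.
It predicts $\CC(x)=[f_-(x),f_+(x)]\cap\R$, which may be empty.
It may depend on $P_X$ and $Q_X$.
It is \emph{valid} if \eqref{eq:valid} holds for these marginals.
With $D=|f_--f_-^\star|+|f_+-f_+^\star|$, the losses are
\[
\Lcov_p=\|\Cov_\CC-\tau\|_p,\qquad
\Llen_p=\bigl\|1\wedge\bigl||\CC|-|\CC^\star|\bigr|\bigr\|_p,\qquad
\Lend_p=\|1\wedge D\|_p .
\]
We truncate at one because a valid rule may have to predict $\R$.
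Clearly $\Llen_p\le\Lend_p$.
The symmetric difference of two intervals lies between their corresponding endpoints, so \textbf{A1} gives
\begin{equation}\label{eq:symdiff}
|\Cov_\CC(x)-\tau|\le\Pi_x\bigl(\CC(x)\triangle\CC^\star(x)\bigr)\le1\wedge\up D(x).
\end{equation}

Split CQR fits finite endpoints $\widehat f_-\le\widehat f_+$ on $n$ training pairs.
Their error is denoted by $\widehat D$; sorting the endpoints does not increase it.
The score is $\widehat S(x,y)=\max\{\widehat f_-(x)-y,\,y-\widehat f_+(x)\}$.
A threshold $\qh$ is computed from $m$ further pairs, and the output is $\widehat\CC(x)=\{y:\widehat S(x,y)\le\qh\}$.

\section{Known Covariate Shift}

If $w$ is unbounded, the rule of \cite{tibshirani} analyzed in \cite{isaev} predicts $\R$ wherever $w(x)$ is large compared with the total calibration weight.
This happens on a set of positive target mass for every sample.
Its untruncated length error is then infinite and $\Lcov_\infty\ge\alpha$.
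The rule must therefore be modified.

\begin{assumL}
The ratio $w$ is known, as are two numbers $B,b\ge0$ with $\E(w-B)_+\le b$.
\end{assumL}

The assumption in \cite{isaev} is the case $(B,b)=(\wmax,0)$.
The best choice depends only on the law of $w(X)$ under $P_X$.

\begin{lemma}\label{lem:dual}
For $t>0$, let $B_t$ be the largest $B\ge0$ with $t\,\E(w\wedge B)^2=B^2$, and let $b_t=\E(w-B_t)_+$.
The supremum in \eqref{eq:Delta} is attained, and
\[
\Delta(t)=b_t+B_t/t .
\]
Moreover, $\Delta(t)\to0$ as $t\to\infty$, and $\Delta(t)\le\Delta(t/u)\le\sqrt u\,\Delta(t)$ for $u\ge1$.
If $\|w\|_\infty^2\le t(1+\chi^2)<\infty$, then $b_t=0$ and $\Delta(t)=\sqrt{(1+\chi^2)/t}$.
\end{lemma}

For example, if $P_X(w>y)\asymp y^{-a}$, then $\Delta(t)\asymp t^{1/a-1}$ for $1<a<2$, and $\Delta(t)\asymp\sqrt{(\log t)/t}$ for $a=2$.

\paragraph{Clipped calibration}
Put $v=w\wedge B$.
For a real score $S$ and calibration pairs $(X_i,Y_i)_{i\le m}$, define
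\begin{equation}\label{eq:rule}
\qh=\inf\Bigl\{t\in\R:\ B+\sum_{i=1}^mv(X_i)\ind{S(X_i,Y_i)>t}\le(m+1)(\alpha-b)\Bigr\},
\end{equation}
with $\inf\varnothing=+\infty$.
The threshold does not depend on the test point.
Set
\[
\eta(u)=b+\sqrt{\frac{2u\,\E v^2}{m}}+\frac{B(1+u/3)}{m}.
\]

\begin{proposition}\label{prop:cal}
Assume \textbf{L}$(B,b)$ and fix a measurable score $S$.
The set $\{y:S(x,y)\le\qh\}$ satisfies \eqref{eq:valid}.
If the target CDF $F$ of $S$ is continuous, then for every $u>0$,
\[
\PP\{|F(\qh)-\tau|>\eta(u)\}\le2e^{-u}.
\]
If $u\ge1$ and $(B,b)=(B_{m/u},b_{m/u})$, then $\eta(u)\le3\Delta(m/u)$.
If $F$ is continuous and $(B,b)=(B_m,b_m)$, then $\E|F(\qh)-\tau|^2\le C\Delta(m)^2$ for an absolute constant $C$.
\end{proposition}

\paragraph{Target guarantees}
Let $\varepsilon_p=\|1\wedge\up\widehat D\|_p$ and $r_-=r_0\wedge\{\tau/(2\up)\}$.

\begin{theorem}\label{th:upper}
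Assume \textbf{A1} and \textbf{L}$(B,b)$, and calibrate $\widehat S$ by \eqref{eq:rule}.
Fix $m\ge1$ and $u>0$.
Given the training sample, with probability at least $1-2e^{-u}$, simultaneously for all $p\in[1,\infty]$,
\begin{equation}\label{eq:cov}
\|\Cov_{\widehat\CC}-\tau\|_p\le\varepsilon_p+\Lambda^{1-1/p}\{\varepsilon_1+\eta(u)\},
\qquad \Lambda=\frac1{2\low r_-}.
\end{equation}
If $\varepsilon_1+\eta(u)<2\low r_-$, then on the same event \eqref{eq:cov} holds with $\Lambda=\up/\low$, and
\begin{equation}\label{eq:len}
\bigl\||\widehat\CC|-|\CC^\star|\bigr\|_p\le\|\widehat D\|_p+\frac{\varepsilon_1+\eta(u)}{\low}.
\end{equation}
\end{theorem}

The three results of this section are proved in Appendix~\ref{app:shift}.

\paragraph{Discussion}
Take $(B,b)=(\wmax,0)$ and $u=\log(4/\delta)$.
On the endpoint event of \cite{isaev} we have $\varepsilon_1\le\varepsilon_p\le\up\|\widehat D\|_p\le2\up\wmax^{1/p}\epsilon_p$.
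Their localization condition then implies ours, and the right sides of \eqref{eq:cov} and \eqref{eq:len} are at most those of \cite[Theorem~5 and Proposition~4]{isaev}.
With the tuned pair, the calibration term is at most $3\sqrt{(1+\chi^2)u/m}$, with no term in $\wmax$, and it tends to zero even when $\chi^2=\infty$.
The coverage bound also has $\up/\low$ to the power $1-1/p$ instead of $1$.

\section{Minimax Limits for Score Learning and Calibration}

The next bound contains no supremum over kernels.
The rule may be designed for the very kernel under which it is evaluated.
Put
\[
\gamma=\tfrac12\,\tau\operatorname{dist}(1,\tau\mathbb Z).
\]
Thus $\gamma>0$ unless $1/\tau$ is an integer.
In particular $\gamma>0$ for $\alpha<1/2$, and $\gamma=\alpha\tau/2$ for $\alpha\le1/3$.

\begin{theorem}\label{th:price}
Let $\Pi$ be an atomless kernel, $N\ge1$, $r\in(1,2]$ and $r'=r/(r-1)$.
\begin{enumerate}
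\item[(a)] Every valid rule based on $N$ source pairs satisfies
\[
\bigl\{\E_\Pi(\Lcov_1)^r\bigr\}^{1/r}\ge\frac{\gamma}{5r'}\,\Delta(N/r').
\]
\item[(b)] The same holds for the loss $\int\Pi_x(\CC(x)\triangle\CC^\star(x))\rmd Q_X(x)$, with $\alpha\tau$ in place of $\gamma$.
\item[(c)] If $1/\tau$ is an integer, some valid rule has $\Lcov_\infty=0$ under $\Pi$.
\end{enumerate}
\end{theorem}

\paragraph{Lower-bound construction}
If $1/\tau$ is not an integer, there is a $1$-Lipschitz function $G$ with $G(0)=G(1)=0$ and $G(z+\tau)-G(z)=-\gamma$ for all $z$.
Tilting $\Pi_x$ by a multiple of $\xi(x)G'$ on the quantile scale lowers the coverage of all intervals of mass $\tau$ at once.
A valid rule must therefore move away from mass $\tau$ under the tilted law.
The constraint in \eqref{eq:Delta} keeps the two sample laws close, so the rule must also move under $\Pi$.

For a loss $\LL$ and a nonempty class $\FF$ of kernels, define
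\[
\RR_N=\inf_{\CC}\sup_{\Pi\in\FF}(\E_\Pi\LL^2)^{1/2},
\qquad
\Rval_N=\inf_{\CC\text{ valid}}\ \sup_{\Pi\in\FF}(\E_\Pi\LL^2)^{1/2},
\]
where the rules use $N$ source pairs.
Validity is required for all kernels, not only for those in $\FF$.

\begin{theorem}\label{th:joint}
Let $Q_X\ll P_X$ and $p\in[1,\infty]$.
Consider one of the following cases:
\begin{enumerate}
\item[(i)] $\LL=\Lend_p$, and the kernels in $\FF$ satisfy \textbf{A1} with common constants;
\item[(ii)] $\LL=\Lcov_1$, $\gamma>0$, and the kernels in $\FF$ are atomless;
\item[(iii)] $\LL=\Lcov_p$, $\gamma>0$, and the kernels in $\FF$ are supported on $[-M,M]$ with densities in $[\low,\up]$ there.
\end{enumerate}
Then for all $N,n,m\ge1$,
\[
c\,\{\RR_N+\Delta(N)\}\le\Rval_N,
\qquad
\Rval_{n+m}\le C\,\{\RR_n+\Delta(m)\}.
\]
The constants $c,C>0$ depend only on $\alpha$ and, where they occur, on $\low,\up,r_0$.
\end{theorem}

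The upper bound is obtained by applying \eqref{eq:rule} to a nearly minimax unconstrained rule.
One might expect the same theorem for expected loss.
It fails already for $\FF=\{\Pi\}$, where the unconstrained risk is zero.

\begin{proposition}\label{prop:mean}
Let $\Pi$ be atomless, $\gamma>0$ and $p\in[1,\infty]$.
Put $\ell=2\log(e/\Delta(N))$ and $(B,b)=(B_{N/\ell},b_{N/\ell})$.
With constants depending only on $\alpha$,
\[
c\,\frac{\Delta(N)}{\ell}\le c\Bigl(\frac b\ell+\frac BN\Bigr)
\le\inf_{\CC\text{ valid}}\E_\Pi\Lcov_p\le C\Bigl(b+\frac BN\Bigr).
\]
If $\ell\|w\|_\infty^2\le N(1+\chi^2)<\infty$, the infimum is therefore of exact order
\[
\sqrt{\frac{1+\chi^2}{N\{2+\log(N/(1+\chi^2))\}}}.
\]
\end{proposition}

The gain comes from a rule that predicts $\CC^\star$ except on a rare event, on which it predicts $\R$.
Theorem~\ref{th:price} shows that any moment above the first removes this gain.
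The proofs for this section are in Appendix~\ref{app:joint}.

\section{Minimax Limits for Fixed-Score Calibration}

As in \cite{isaev}, fix the score $S^\star(x,y)=|y|-\tau$.
Only the threshold depends on the $m$ source pairs, and $\Pi$ ranges over all kernels satisfying \textbf{A1} for some constants.
For a loss $\LL$, let $\mathcal M(u)$ be the infimum of those $z$ for which some threshold rule has $\sup_\Pi\PP(\LL>z)\le e^{-u}$.

In the $K$-threshold benchmark, $Q_X$ is uniform on $x_1,\dots,x_K$ and $P_X(\{x_k\})=1/((1+\kappa)K)$, so that $\chi^2=\kappa$.
Each atom has its own threshold and receives $\lambda=m/((1+\kappa)K)$ observations on average.
Put
\[
\sigma_p=1\wedge\sqrt{\frac{p\wedge\log(eK)}{\lambda}},
\qquad
\zeta_p(u)=\begin{cases}
1\wedge\sqrt{u/(\lambda K)},&p\le2,\\
1\wedge K^{-1/p}\min\{(u/\lambda)^{1/2},(u/\lambda)^{1/p}\},&p>2.
\end{cases}
\]

\begin{theorem}\label{th:fixed}
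Let $m\ge1$ and $u\ge2$.
The following relations hold with constants depending only on $\alpha$.
\begin{enumerate}
\item[(a)] For every $Q_X\ll P_X$, scalar thresholds, and $\LL=|\int\Cov_\CC\rmd Q_X-\tau|$, we have $\mathcal M(u)\asymp\Delta(m/u)$.
\item[(b)] In the $K$-threshold benchmark with $\LL=\Lcov_p$, for all $K\ge1$, $\kappa\ge0$ and $p\in[1,\infty]$,
\[
\inf_{\qh_{1:K}}\sup_\Pi\E\LL\asymp\sigma_p,
\qquad
\mathcal M(u)\asymp\sigma_p+\zeta_p(u).
\]
Split conformal calibration at each atom attains both orders.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:fixed}.
At $p=\infty$, every rule pays the factor $\sqrt{\log K}$ that \cite{isaev} observes for the atomwise rule.
For $p\le2$, the order $\sqrt{(1+\kappa)K/m}$ of \cite[Theorem~8]{isaev} is attained with probability $1-e^{-2K}$, with a constant independent of $K$.

\section{A Local-Polynomial Instantiation}

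Let $\mathcal X=[0,1]^d$, $\beta>0$ and $k_\beta=\lceil\beta\rceil-1$.
The H\"older norm of a function is the sum of the sup norms of its derivatives of order at most $k_\beta$ and the $(\beta-k_\beta)$-H\"older seminorms, for the maximum distance, of those of order $k_\beta$.
Let $\FF_\beta$ be the class of kernels satisfying \textbf{A1} with given constants and such that $f^\star_\pm$ have H\"older norm at most $H$.
In this section and in Appendix~\ref{app:lp}, constants may depend on $(\alpha,\low,\up,r_0,\beta,d,H)$.
Put
\[
s=2+d/\beta,\qquad\text{so that}\qquad 1/s=\beta/(2\beta+d).
\]

\paragraph{Estimator and endpoint rate}
Let $\mathcal P$ be the space of polynomials of degree at most $k_\beta$.
Level $j\ge0$ is the partition of $[0,1]^d$ into dyadic cubes of side $h_j=2^{-j}$.
Put $k_j=\lceil h_j^{-2\beta}\rceil$, and let $A=A(d,\beta)$ be the constant fixed in Appendix~\ref{app:lp}.
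We call $x$ \emph{certified at level $j$} if there is a set $I$ of indices, with all $X_i$, $i\in I$, in the level-$j$ cube of $x$, such that
\begin{equation}\label{eq:cert}
|I|\le Ak_j
\qquad\text{and}\qquad
k_j\,\pi(x)^2\le A\sum_{i\in I}\pi(X_i)^2\quad\text{for all }\pi\in\mathcal P .
\end{equation}
Taking $\pi=1$ shows that only finitely many levels qualify.
Choose the finest one, with cube $J$ and side $h(x)$, and the first admissible $I$ in a fixed order.
For $\tau'\in\{\alpha/2,1-\alpha/2\}$, let $\rho(y)=y(\tau'-\ind{y<0})$.
Let $\widehat\pi$ be the minimizer of least coefficient norm of $\sum_{i\in I}\rho(Y_i-\pi(X_i))$ over $\{\pi\in\mathcal P:\sup_J|\pi|\le2H\}$, and put $\widetilde f(x)=\widehat\pi(x)$.
If no level qualifies, put $\widetilde f(x)=0$ and $h(x)=2$.

\begin{theorem}\label{th:lp}
For every distribution $P_X$ on $[0,1]^d$, every $\Pi\in\FF_\beta$ and every $n\ge1$,
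\[
\E\int|\widetilde f_\pm-f^\star_\pm|^{s}\rmd P_X\le\frac Cn .
\]
\end{theorem}

Let $w^\downarrow$ be the nonincreasing function on $(0,1)$ whose law under Lebesgue measure is that of $w$ under $P_X$.
The analogue of \eqref{eq:Delta} for learning is
\[
\omega_p(t)=\sup\Bigl\{\|\xi\|_{L^p(w^\downarrow(z)\mathrm dz)}:\ \xi\colon(0,1)\to[0,1],\ t\int_0^1\xi^s\le1\Bigr\}.
\]

\begin{corollary}\label{cor:holder}
Let $\FF=\FF_\beta$, $N\ge2$ and $p\in[1,\infty]$, and let $\LL$ be $\Lcov_p$, $\Llen_p$ or $\Lend_p$.
For the lower bounds, assume $\low\le1/2$, $\up\ge3/2$, $r_0\le\alpha/3$ and $H\ge2$.
\begin{enumerate}
\item[(a)] For every $Q_X\ll P_X$, we have $\Rval_N\le C\omega_p(N)$. One rule achieves this for all $p$.
\item[(b)] For every $N$, $p$ and $w^\downarrow$, there are marginals with this $w^\downarrow$ for which every rule, valid or not, has $\sup_{\Pi\in\FF_\beta}\E_\Pi\LL\ge c\,\omega_p(N)$.
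\item[(c)] Suppose that $P_X$ has a density with values in $[1/A_0,A_0]$ and that $p<\infty$. Let $\LL=\Lend_p$, or let $\LL=\Lcov_p$ and $\gamma>0$. Then for every $Q_X\ll P_X$,
\[
\Rval_N\asymp N^{-\beta/(2\beta+d)}+\Delta(N),
\]
with constants depending also on $A_0$ and $p$.
\end{enumerate}
\end{corollary}

Both results are proved in Appendix~\ref{app:lp}.
Monotonicity of the norms and the Cauchy--Schwarz inequality give
\[
\omega_p(N)\le\Bigl(\frac{\wmax}N\Bigr)^{1/\max(p,s)}\wedge\Bigl(\frac{1+\chi^2}N\Bigr)^{1/\max(2p,s)} .
\]
At $p=2$ and fixed confidence, the leading term $\wmax^{1/2}N^{-\beta/(2\beta+d)}(\log N)^{3/2}$ of \cite[Corollary~12]{isaev} thus improves to $(\wmax/N)^{\beta/(2\beta+d)}$.
The response may now be unbounded.
In case (c), the shift affects the rate only through the validity constraint.

\section{Conclusion}

In root mean square, distribution-free validity under a known shift costs $\Delta(N)$, and clipped split CQR pays no more than this.
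This answers the joint minimax question of \cite{isaev} for arbitrary marginals and classes, up to the use of $n$ rather than $n+m$ observations in the unconstrained risk.
For H\"older classes the splitting affects only constants.
The restriction $\gamma>0$ for coverage loss and the exclusion of first moments are both necessary.

We have not determined the sharp dependence on $\alpha$.
For heavy-tailed ratios, the bounds of Proposition~\ref{prop:mean} can differ by the factor $\ell$.
The optimal clipping level uses the law of $w$, and the local polynomial estimator uses $\beta$ and $H$.

\appendix

\section{Preliminaries}

We use four standard results.
\begin{itemize}
\item[(T1)] \emph{Bernstein's inequality} \cite[Chapter~2]{blm}. The mean of $m$ i.i.d.\ variables in $[0,B]$ with second moment at most $V$ deviates from its expectation by $\sqrt{2Vu/m}+Bu/(3m)$ or more, in a given direction, with probability at most $e^{-u}$.
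\item[(T2)] \emph{The DKW inequality} \cite{massart}. The Kolmogorov distance $\delta_n$ between the empirical CDF of $n$ uniform variables and the uniform CDF satisfies $\PP(2n\delta_n^2>y)\le2e^{-y}$. Hence $\E e^{n\delta_n^2}\le3$.
\item[(T3)] \emph{Divergences} \cite[Section~2.4]{tsybakov}. For two laws, $\mathrm{KL}$ is at most their chi-square divergence, $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$, and $1-\mathrm{TV}\ge e^{-\mathrm{KL}}/2$.
\item[(T4)] \emph{Symmetrization and contraction} \cite[Lemma~6.3, Theorem~4.12]{lt}. Let the $Y_i$ be independent, let $t\mapsto\phi_i(t,y)$ be $1$-Lipschitz and vanish at $0$, and let $T$ be a bounded set of vectors. For $q\ge1$ and independent random signs $\epsilon_i$,
\[
\E\sup_{t\in T}\Bigl|\sum_i\{\phi_i(t_i,Y_i)-\E\phi_i(t_i,Y_i)\}\Bigr|^q\le4^q\,\E\sup_{t\in T}\Bigl|\sum_i\epsilon_it_i\Bigr|^q .
\]
\end{itemize}

\section{Proofs for Known Covariate Shift}\label{app:shift}

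\subsection{Proof of Lemma~\ref{lem:dual}}

The solutions of the equation form a closed set containing $0$.
They are at most $t$ because $\E(w\wedge B)^2\le B$, so $B_t$ exists.
For a feasible $\xi$ and any $B\ge0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:weak}
\E[w\xi]\le\E(w-B)_++\sqrt{\E(w\wedge B)^2/t}.
\end{equation}
At $B=B_t$ the right side is $b_t+B_t/t$.
If $B_t>0$, then $\xi=(w\wedge B_t)/B_t$ is feasible, and $\E[w\xi]=b_t+\E(w\wedge B_t)^2/B_t=b_t+B_t/t$.
If $B_t=0$, the continuous function $B\mapsto\E(1\wedge w/B)^2$, which goes from $P_X(w>0)$ to $0$, never equals $1/t$.
Hence $P_X(w>0)\le1/t$, and $\xi=\ind{w>0}$ gives the value $1=b_t$.

Letting $t$ and then $B$ tend to infinity in \eqref{eq:weak} shows that $\Delta(t)\to0$.
Replacing $\xi$ by $\xi/\sqrt u$ gives the scaling inequality.
Under the last hypothesis, $B_t=\sqrt{t(1+\chi^2)}\ge\|w\|_\infty$. \qed

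\subsection{Proof of Proposition~\ref{prop:cal}}

If $b>\alpha$, then $\qh=+\infty$, the rule is valid, and its error is $\alpha<\eta(u)$.
We may thus assume $b\le\alpha$ in the first two steps.
Write $v_i=v(X_i)$ and $S_i=S(X_i,Y_i)$.

\emph{Validity.}
Add an independent source pair with index $m+1$.
Let $q'$ be the infimum of those $t$ for which $\sum_{i\le m+1}v_i\ind{S_i>t}\le(m+1)(\alpha-b)$.
The sum is a right-continuous step function, so the inequality holds at $q'$, also when $q'=-\infty$.
Since $v_{m+1}\le B$, we have $q'\le\qh$.
Since $q'$ is symmetric in the $m+1$ pairs,
\[
\E[v_{m+1}\ind{S_{m+1}>\qh}]\le\E[v_{m+1}\ind{S_{m+1}>q'}]\le\alpha-b .
\]
The target miscoverage is $\E[w(X_{m+1})\ind{S_{m+1}>\qh}]\le\alpha-b+\E(w-v)\le\alpha$.

\emph{Deviation.}
Let $\widehat T(t)=m^{-1}\sum_{i\le m}v_i\ind{S_i>t}$ and $T=\E\widehat T$.
Since $v\le w$, the function $T$ is continuous, and $T\le1-F\le T+b$.
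The condition in \eqref{eq:rule} reads $\widehat T(t)\le a$, where $a=\alpha-b-(B+b-\alpha)/m$.
As $B+b\ge\E w=1$,
\[
\alpha-b-B/m\le a\le\alpha-b .
\]
If $a<0$, then $\qh=+\infty$ and the error is $\alpha<b+B/m$.

Suppose that $a\ge0$, and put $z=\sqrt{2u\E v^2/m}+Bu/(3m)$.
If $T(\qh)>a+z$, there is a nonrandom $t_-$ with $T(t_-)=a+z$.
Then $\qh<t_-$, so $\widehat T(t_-)\le a=T(t_-)-z$.
If $T(\qh)<a-z$, there is a nonrandom $t_+$ with $T(t_+)=a-z$, because $a<1-b\le T(-\infty)$.
Then $\qh>t_+$, so $\widehat T(t_+)>T(t_+)+z$.
By (T1), each event has probability at most $e^{-u}$.
Outside them,
\[
\alpha-b-B/m-z\le1-F(\qh)\le\alpha+z .
\]

\emph{Tuning.}
For $(B,b)=(B_t,b_t)$ we have $\E v^2=B^2/t$.
If $t=m/u$ and $u\ge1$, then
\[
\eta(u)=b+(B/t)(\sqrt2+1/u+1/3)\le3\Delta(t).
\]
If $t=m$, then $\eta(u)\le\Delta(m)(1+\sqrt{2u}+u/3)$ for all $u>0$.
Integrating the tail gives the moment bound. \qed

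\subsection{Proof of Theorem~\ref{th:upper}}

Condition on the training sample.
Let $F_x(t)=\Pi_x\{\widehat S(x,\cdot)\le t\}$ and $F_x^\star(t)=\Pi_x([f^\star_-(x)-t,f^\star_+(x)+t])$.
Let $F$ and $F^\star$ be their $Q_X$-averages.
By \textbf{A1}, these functions are $2\up$-Lipschitz and $F^\star_x(0)=\tau$.
As in \eqref{eq:symdiff}, $|F_x(t)-F^\star_x(t)|\le1\wedge\up\widehat D(x)$ for all $t$.
The oracle interval has length at least $\tau/\up\ge2r_-$, so the lower mass bounds give $|F^\star_x(t)-\tau|\ge2\low(|t|\wedge r_-)$.

Put $\widehat\eta=|F(\qh)-\tau|$ and $g(x)=F_x^\star(\qh)-\tau$.
The function $g$ has the sign of $\qh$ at almost every $x$.
Therefore
\begin{equation}\label{eq:thr}
2\low(|\qh|\wedge r_-)\le\|g\|_1=|F^\star(\qh)-\tau|\le\varepsilon_1+\widehat\eta .
\end{equation}
Since $2\up\le1/r_-$,
\[
\|g\|_\infty\le1\wedge2\up|\qh|\le\frac{|\qh|\wedge r_-}{r_-}\le\frac{\varepsilon_1+\widehat\eta}{2\low r_-}.
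\]
We also have $\|\Cov_{\widehat\CC}-\tau\|_p\le\varepsilon_p+\|g\|_1^{1/p}\|g\|_\infty^{1-1/p}$.
This proves \eqref{eq:cov} on the event $\widehat\eta\le\eta(u)$ of Proposition~\ref{prop:cal}.

Under the additional condition, \eqref{eq:thr} gives $|\qh|\le(\varepsilon_1+\widehat\eta)/(2\low)$.
Hence $\|g\|_\infty\le(\up/\low)(\varepsilon_1+\widehat\eta)$.
The bound \eqref{eq:len} follows from $\bigl||\widehat\CC|-|\CC^\star|\bigr|\le\widehat D+2|\qh|$. \qed

\section{Proofs for the Joint Minimax Limits}\label{app:joint}

\subsection{Proof of Theorem~\ref{th:price}}

\emph{Step 1: the tilted kernel.}
Let $\Phi_x$ be the CDF of $\Pi_x$.
Under $\Pi$, the variable $U=\Phi_X(Y)$ is uniform and independent of $X$.
Let $\xi$ attain $\Delta(N/r')$, and let $g\colon[0,1]\to[-1,1]$ have integral zero.
Define
\[
\Pi'_x(\mathrm dy)=\{1+\theta(x)g(\Phi_x(y))\}\,\Pi_x(\mathrm dy),\qquad\theta=\xi/r'\le1/2 .
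\]
Using $1+z\le e^z\le1+z+z^2$ for $|z|\le1$, we get
\[
\E_\Pi\{1+\theta(X)g(U)\}^{r'}\le\E_\Pi e^{\xi(X)g(U)}\le1+\E\xi^2\le e^{r'/N}.
\]
The likelihood ratio of the two $N$-samples thus has $L^{r'}$ norm at most $e$.
By H\"older's inequality, every nonnegative function $L$ of the sample and the seed satisfies
\begin{equation}\label{eq:holder}
\E_{\Pi'}L\le e\,(\E_\Pi L^r)^{1/r}.
\end{equation}

\emph{Step 2: part (a).}
Put $\varphi(z)=\operatorname{dist}(z,\tau\mathbb Z)$ and $G(z)=\{\varphi(z)-z\varphi(1)\}/2$.
Then $G$ is $1$-Lipschitz, $G(0)=G(1)=0$, and $G(z+\tau)-G(z)=-\gamma$.
Take $g=G'$.

Fix a realization of the rule and let $a(x)=\Pi_x(\CC(x))-\tau$.
Up to a $\Pi_x$-null set, $\CC(x)=\{y:z_1\le\Phi_x(y)\le z_2\}$ with $z_2-z_1=\tau+a(x)$.
Some interval $[z,z+\tau]\subset[0,1]$ contains $[z_1,z_2]$ or is contained in it.
Hence $G(z_2)-G(z_1)\le-\gamma+|a(x)|$, and
\[
\Pi'_x(\CC(x))-\tau=a(x)+\theta(x)\{G(z_2)-G(z_1)\}\le\tfrac32|a(x)|-\gamma\theta(x).
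\]
Integrate over $Q_X$ and over a sample drawn with $\Pi'$.
By validity at $\Pi'$, the left side has a nonnegative integral.
With $L=\|a\|_1$, which is the loss computed under $\Pi$, we obtain
\[
\E_{\Pi'}L\ge\frac{2\gamma}{3r'}\,\Delta(N/r').
\]
Part (a) follows from \eqref{eq:holder} and $2/(3e)>1/5$.

\emph{Step 3: part (b).}
Take $g=-\alpha$ on $[\alpha/2,1-\alpha/2]$ and $g=\tau$ elsewhere.
Then $\Pi'_x(\CC^\star(x))=\tau-\alpha\tau\theta(x)$ and $\Pi'_x\le\frac32\Pi_x$.
It follows that
\[
\Pi'_x(\CC(x))-\tau\le\tfrac32\Pi_x\bigl(\CC(x)\triangle\CC^\star(x)\bigr)-\alpha\tau\theta(x),
\]
and we conclude as in Step 2.

\emph{Step 4: part (c).}
The quantiles of $\Pi_x$ at the multiples of $\tau$ divide $\R$ into $1/\tau$ closed intervals of mass $\tau$.
Predict one of them uniformly at random.
Each $y$ is covered with probability at least $\tau$, so the rule is valid. \qed

\subsection{Proof of Theorem~\ref{th:joint}}

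Clearly $\Rval_N\ge\RR_N$.
Apply Theorem~\ref{th:price} with $r=2$ at any $\Pi\in\FF$, using part (b) and \eqref{eq:symdiff} in case (i), and part (a) otherwise.
Since $\|\cdot\|_p\ge\|\cdot\|_1$, this gives $\Rval_N\ge c\Delta(N)$ and proves the lower bound.

For the upper bound, run any rule on the first $n$ pairs.
Denote its endpoints by $f_\pm$ and its loss by $L_0$.
In each case we build a score $S$ whose level sets in $y$ have at most two points.
Its target CDF $F$ is then continuous for $\Pi\in\FF$.
Let $F_x$ be its conditional CDF.
Calibrate $S$ on the other $m$ pairs with $(B_m,b_m)$, and put $\widehat\eta=|F(\qh)-\tau|$.
By Proposition~\ref{prop:cal}, the new rule is valid, and it suffices to bound its loss by $C(L_0+\widehat\eta)$.

\emph{Case (i).}
Set both endpoints to $0$ where one is infinite, and sort them.
This does not increase $1\wedge D$.
With the CQR score, the new loss is at most $L_0+(1\wedge2|\qh|)$.
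Now use \eqref{eq:thr} and $\varepsilon_1\le(1\vee\up)L_0$.

\emph{Case (ii).}
Take $S=\max\{\arctan f_--\arctan y,\ \arctan y-\arctan f_+\}$.
Its sublevel sets are nested intervals, and the one at $0$ is the original prediction.
Hence
\[
\|F_x(\qh)-\tau\|_1\le L_0+|F(\qh)-F(0)|\le2L_0+\widehat\eta .
\]

\emph{Case (iii).}
Intersect the interval with $[-M,M]$, and replace it by $\{0\}$ if the result is empty.
The error $a(x)=\Cov_\CC(x)-\tau$ is unchanged.
Use the CQR score.
Expanding by $t\ge0$ either covers $[-M,M]$ or gains mass at least $\low t$.
Contracting by $t$ either empties the interval or loses mass at least $\low t$.
Thus
\[
F_x(t)-\tau\ge(\alpha\wedge\low t)-|a(x)|,\qquad
\tau-F_x(-t)\ge(\tau\wedge\low t)-|a(x)|.
\]
Integration gives $\alpha\wedge\tau\wedge\low|\qh|\le L_0+\widehat\eta$.
The new loss is at most $L_0+(1\wedge2\up|\qh|)\le C(L_0+\widehat\eta)$. \qed

\subsection{Proof of Proposition~\ref{prop:mean}}

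Write $\Delta=\Delta(N)$.
By Lemma~\ref{lem:dual}, $b/\ell+B/N=\Delta(N/\ell)/\ell\ge\Delta/\ell$.

\emph{Lower bound.}
Apply Theorem~\ref{th:price}(a) with $r'=\ell\ge2$, and let $y=\gamma\Delta(N/\ell)/(5\ell)$.
The loss is at most one, so $\E\Lcov_1\ge\E(\Lcov_1)^r\ge y\cdot y^{1/(\ell-1)}$.
Both $\Delta$ and $1/\ell$ are at least $e^{-(\ell-1)}$.
Hence $y^{1/(\ell-1)}\ge\gamma e^{-2}/5$.

\emph{The rule.}
If $B=0$, or if $\Delta$ exceeds a small constant depending on $\alpha$, predicting $\R$ suffices.
Otherwise put $V_i=v(X_i)(\ind{Y_i\notin\CC^\star(X_i)}-\alpha)$, where $\CC^\star$ is the oracle of the fixed kernel $\Pi$, and
\[
W=\frac1N\sum_{i=1}^NV_i,\qquad
Z=\frac{16B}{\alpha N}\prod_{i=1}^N\Bigl(1+\frac{V_i}{4B}\Bigr).
\]
Let $\phi=1$ if $W>\Delta^{1/4}$, and $\phi=1\wedge(2b/\alpha+Z)$ otherwise.
Predict $\R$ with probability $\phi$ and $\CC^\star$ with probability $1-\phi$.
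Under every kernel, $\E V_i^2\le B^2\ell/N$, so $\operatorname{Var}W\le\Delta(N/\ell)^2/\ell\le\Delta^2$.
Under $\Pi$ the $V_i$ are centered.
The expected loss is therefore at most
\[
\E_\Pi\phi\le\Delta^{3/2}+\frac{2b}\alpha+\frac{16B}{\alpha N},
\]
and $\Delta^{3/2}\le C\Delta/\ell\le C(b+B/N)$.

\emph{Validity.}
Take any kernel, and let $\alpha+a$ be the target miscoverage of $\CC^\star$ under it.
The rule has miscoverage $(\alpha+a)(1-\E\phi)$.
It is enough to show that $\E\phi\ge(a/\alpha)\wedge\tau$.
This is clear if $a\le2b$.
Otherwise $a'=\E V_1\ge a-b\ge a/2$.
If $a'\ge2\Delta^{1/4}$, Chebyshev's inequality gives $\E\phi\ge1-\Delta^{3/2}\ge\tau$.

In the remaining case $a\le4\Delta^{1/4}$.
Each factor in $Z$ has mean $1+a'/(4B)\ge1$ and variance at most $\ell/(16N)$.
Hence $\E Z\ge2a/\alpha$ and $\E Z^2\le e^{\ell/16}(\E Z)^2$.
By the Cauchy--Schwarz inequality,
\[
\E\phi\ge\E\frac Z{1+Z}\ge\frac{(\E Z)^2}{\E Z+\E Z^2}
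\ge\frac12\min\Bigl\{\frac{2a}\alpha,\ (\Delta/e)^{1/8}\Bigr\}=\frac a\alpha
\]
for small $\Delta$.
The last assertion of the proposition follows from the last assertion of Lemma~\ref{lem:dual}. \qed

\section{Proofs for Fixed-Score Calibration Limits}\label{app:fixed}

We prove Theorem~\ref{th:fixed}.
Put $\nu=p\wedge\log(eK)$.
In the $K$-threshold benchmark,
\begin{equation}\label{eq:zeta}
\tfrac12\zeta_p(u)\le\max\Bigl\{\|\xi\|_p:\ \xi\in[0,1]^K,\ \lambda\sum_k\xi_k^2\le u\Bigr\}\le\zeta_p(u).
\end{equation}
For $p\le2$, this follows from $\|\xi\|_p\le\|\xi\|_2$ and a constant vector.
For $p>2$, use $\sum\xi_k^p\le\min\{\sum\xi_k^2,(\sum\xi_k^2)^{p/2}\}$ for the upper bound.
For the lower bound, take one nonzero coordinate if $u\le\lambda$, and $\lfloor u/\lambda\rfloor\wedge K$ unit coordinates otherwise.

\subsection{Upper bounds}

Part (a) follows from Proposition~\ref{prop:cal}, applied with $u+\log2$, and Lemma~\ref{lem:dual}.

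For (b), let $N_k$ be the number of observations at $x_k$, and let $e_k$ be the coverage error of split conformal calibration there.
Given the counts, the $e_k$ are independent.
If $N_k=n$, then $\tau+e_k$ is the uniform order statistic of rank $\lceil(n+1)\tau\rceil$, equal to $1$ if that rank is $n+1$.
Thus $|e_k|\le\delta_n+2/n$ for $n\ge1$, and (T2) gives $\E[e^{N_ke_k^2/2}\mid N_k]\le3e^4$.
Since $|e_k|\le1$,
\[
e^{\lambda e_k^2/4}\le e^{N_ke_k^2/2}\bigl(1+e^{\lambda/4-N_k/2}\bigr).
\]
For a set $T$ of atoms, $\sum_{k\in T}N_k$ is binomial with mean $\lambda|T|$.
As $1-e^{-1/2}\ge1/4$, we have $\E\prod_{k\in T}e^{\lambda/4-N_k/2}\le1$.
Expanding the product shows that, for every set $I$ of atoms,
\[
\E\exp\Bigl(\frac\lambda4\sum_{k\in I}e_k^2\Bigr)\le(6e^4)^{|I|}.
\]

Let $e_{(1)}\ge\dots\ge e_{(K)}$ be the ordered $|e_k|$.
Apply Markov's inequality to the at most $(eK/j)^j$ sets of size $j$, allowing them a total failure probability $2^{-j}e^{-u}$.
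With probability at least $1-e^{-u}$,
\[
\lambda\sum_{i\le j}e_{(i)}^2\le C\{j\log(eK/j)+u\}\qquad\text{for all }j\le K .
\]
Let $j_0$ be the largest $j\le K$ with $j\log(eK/j)\le u$, or $0$ if there is none.
By \eqref{eq:zeta}, the $j_0$ largest coordinates have norm at most $C\zeta_p(u)$.
For $j>j_0$ we have $\lambda e_{(j)}^2\le2C\log(eK/j)$.
These coordinates have norm at most $C\sqrt{\nu/\lambda}$, because $\log(eK/j)\le\log(eK)$ and $\int_0^1\log^{p/2}(e/z)\rmd z\le(Cp)^{p/2}$.
The loss is at most one, so $\mathcal M(u)\le C\{\sigma_p+\zeta_p(u)\}$.
The argument applies to all $u>0$, and $\zeta_p(u)\le\sqrt{u/\lambda}$.
Integration gives $\E\LL\le C\sigma_p$.

\subsection{Lower bounds}

For $\theta\colon\mathcal X\to[0,1/2]$, let $\Pi^\theta_x$ be the symmetric law under which $|Y|$ has CDF $z-\theta(x)z(1-z)$ on $[0,1]$.
Its density lies in $[1/4,3/4]$, so \textbf{A1} holds with $r_0=\alpha/2$.
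Its divergence from $\Pi^0_x$ is at most $\theta(x)^2/3$ by (T3).
A threshold $q$ corresponds to the projection $z$ of $q+\tau$ on $[0,1]$.
Its errors under the two kernels are $e^0=z-\tau$ and $e^\theta=e^0-\theta z(1-z)$.
Since $z(1-z)\ge\alpha\tau-|e^0|$,
\begin{equation}\label{eq:sep}
|e^0|+|e^\theta|\ge\alpha\tau\theta/2 .
\end{equation}
For a scalar threshold, the marginal errors satisfy \eqref{eq:sep} with $\int\theta\rmd Q_X$ in place of $\theta$.

\emph{Two hypotheses.}
Let $\xi$ attain $\Delta(m/u)$ in (a).
In (b), let it attain the maximum in \eqref{eq:zeta} and vanish off the target atoms.
Take $\theta=\xi/2$.
The sample laws have $\mathrm{KL}\le u/12$.
By \eqref{eq:sep}, the two losses sum to at least $\alpha\tau\Delta(m/u)/4$ in (a), and at least $\alpha\tau\zeta_p(u)/8$ in (b).
By (T3), under one of the kernels the loss is at least half of this amount with probability at least $e^{-u/12}/4>e^{-u}$.
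This proves (a) and the term $\zeta_p(u)$ in (b).
If $K<1000$, then $\zeta_p(u)\ge c\sigma_p$, so we may now assume $K\ge1000$.

\emph{A product prior.}
Draw the $\theta(x_k)$ independently and uniformly from $\{0,\sigma_p/2\}$.
Call $k$ \emph{bad} if $|e_k|\ge\alpha\tau\sigma_p/8$.
By \eqref{eq:sep}, for any threshold at least one of the two values of $\theta(x_k)$ makes $k$ bad.
The posterior is a product.
Let $\pi_k$ be the smaller posterior probability at $x_k$.
Given the data and the seed, the number of bad atoms dominates a sum of independent Bernoulli$(\pi_k)$ variables.

Given the covariates, the $\pi_k$ are independent.
If $N_k\le4\lambda$, the two laws of the responses at $x_k$ have $\mathrm{KL}\le\nu/3$.
By (T3), $\pi_k$ then has conditional mean $(1-\mathrm{TV})/2\ge e^{-\nu/3}/4$.
By Markov's inequality, applied twice, at least $K/2$ atoms have $N_k\le4\lambda$ with probability at least $1/2$.
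On this event, the number of bad atoms dominates a binomial variable with mean
\[
\mu\ge Ke^{-\nu/3}/8\ge K^{2/3}/12\ge8 .
\]
By Chebyshev's inequality, that variable is at least $\mu/2$ with probability at least $1/2$.
Since $\nu\le p$, with probability at least $1/4>e^{-u}$ we have
\[
\LL\ge\frac{\alpha\tau\sigma_p}8\Bigl(\frac{e^{-\nu/3}}{16}\Bigr)^{1/p}\ge c\sigma_p .
\]
Some kernel in the support of the prior has the same property.
Finally, the minimax expected loss is at least $e^{-2}\mathcal M(2)$. \qed

\section{Proofs for the Local-Polynomial Instantiation}\label{app:lp}

Let $d_0=\dim\mathcal P$.
Equivalence of norms and scaling give $\sup_J|\nabla\pi|\le Ch^{-1}\sup_J|\pi|$ for $\pi\in\mathcal P$ and every cube $J$ of side $h$.
Hence there is $l=l(d,\beta)\ge1$ such that $\sup_J|\pi|\le2\max_E|\pi|$ whenever $E$ contains a point of each of the $2^{ld}$ dyadic subcubes of $J$ at depth $l$.
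Put $A=\max\{4,d_0,2^{ld}\}$.
Adding the squared inequality over $k_j$ such sets with disjoint indices gives:
\begin{itemize}
\item[$(*)$] If each depth-$l$ subcube of a level-$j$ cube $J$ contains at least $k_j$ design points, then every $x\in J$ is certified at level $j$.
\end{itemize}

\subsection{A packing bound for arbitrary designs}

\begin{lemma}\label{lem:pack}
Let $x_0,\dots,x_n\in[0,1]^d$, with repetitions allowed.
Let $h^{(i)}$ be the bandwidth at $x_i$ computed from the other $n$ points.
Then $\sum_i(h^{(i)})^{2\beta+d}\le C(d,\beta)$.
\end{lemma}

\begin{proof}
For a dyadic cube $J$, write $h_J$ and $k_J$ for the parameters of its level, so that $k_J\le2h_J^{-2\beta}$.
Let $n_J$ be the number of points in $J$.
Let $u_J$ be the number of those that the other points do not certify at this level.
Since $x_i$ is not certified at the level of side $h^{(i)}/2$, it suffices to bound $\sum_Ju_Jh_J^{2\beta+d}$.

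\emph{Step 1: $u_J\le d_0k_J$.}
Identify each point of $J$ with its evaluation functional on $\mathcal P$.
Among these functionals, choose a basis of their span with largest absolute determinant.
By Cramer's rule, every other one is a combination of this basis with coefficients in $[-1,1]$.
Remove the basis and repeat, $k_J$ times in all.
At most $d_0k_J$ points are removed.
For a remaining point $x$ and each removed basis $I'$, we have $\pi(x)^2\le d_0\sum_{i\in I'}\pi(x_i)^2$.
Summing over the bases gives \eqref{eq:cert}.

\emph{Step 2: light cubes.}
Call $J$ \emph{light} if $n_J\le k_J$, and \emph{heavy} otherwise.
Subcubes of light cubes are light, and the maximal light cubes are disjoint.
As $u_J\le n_J$, a maximal light cube $J_0$ and all its subcubes contribute at most
\[
n_{J_0}\sum_{i\ge0}(2^{-i}h_{J_0})^{2\beta+d}\le4h_{J_0}^d .
\]
All light cubes together therefore contribute at most $4$.

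\emph{Step 3: heavy cubes.}
Let $J$ be heavy with $u_J>0$.
One of its depth-$l$ subcubes is light.
Otherwise each would keep $k_J$ points after any one deletion, and $(*)$ would give $u_J=0$.
So $J$ contains a maximal light cube $J_0$ at a depth between $1$ and $l$.
By Step 1, $J$ contributes at most $2d_0h_J^d\le2d_02^{ld}h_{J_0}^d$.
Each $J_0$ is used by at most $l$ cubes.
All heavy cubes together contribute at most $2d_0l\,2^{ld}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lp}}

Let $f$ be the quantile function of order $\tau'$.
We first show that, for every $x$ and $q\ge1$,
\begin{equation}\label{eq:point}
\E\bigl[|\widetilde f(x)-f(x)|^q\bigm|X_1,\dots,X_n\bigr]\le C_q\,h(x)^{\beta q}.
\end{equation}
This is clear if no level qualifies.
Otherwise condition on the design, let $j,J,I$ be as in the definition, and write $|g|_I^2=\sum_{i\in I}g(X_i)^2$.
The Taylor polynomial $\pi_0$ of $f$ at $x$ satisfies $\pi_0(x)=f(x)$ and $\sup_J|\pi_0-f|\le Hh_j^\beta$.
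It is therefore feasible, and $|\pi_0-f|_I\le a\coloneqq H\sqrt{2A}$.

At $X_i$, the excess pinball risk of a value $t$ is $\int_{f(X_i)}^t\{\Phi_{X_i}(y)-\tau'\}\rmd y$.
If $|t-f(X_i)|\le3H$, then by \textbf{A1} this lies between $c_1(t-f(X_i))^2$ and $\up(t-f(X_i))^2/2$, where $c_1=\low\min\{1,r_0/(3H)\}/2$.
Put
\[
\Gamma(\pi)=\sum_{i\in I}\{\rho(Y_i-\pi(X_i))-\rho(Y_i-\pi_0(X_i))\}.
\]
For a feasible $\pi$ with $|\pi-\pi_0|_I=z$, and $z$ larger than a constant $z_0$,
\[
\E\Gamma(\pi)\ge c_1(z-a)^2-\up a^2/2\ge c_1z^2/2 .
\]
If $|\widehat\pi-\pi_0|_I>z$, convexity gives such a $\pi$ on the segment $[\pi_0,\widehat\pi]$ with $\Gamma(\pi)\le0$.
Hence the supremum of $|\Gamma-\E\Gamma|$ over $\{|\pi-\pi_0|_I\le z\}$ is at least $c_1z^2/2$.

The vectors $(\pi(X_i))_{i\in I}$ form a space of dimension at most $d_0$.
By Khintchine's inequality, the projection of a vector of random signs on this space has bounded moments of every order.
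By (T4), the supremum thus has $(q+1)$th moment at most $C_qz^{q+1}$.
Markov's inequality gives $\PP(|\widehat\pi-\pi_0|_I>z)\le C_qz^{-q-1}$ for $z\ge z_0$.
By \eqref{eq:cert}, $|\widetilde f(x)-f(x)|\le\sqrt A\,h_j^\beta|\widehat\pi-\pi_0|_I$, and \eqref{eq:point} follows.

Now take $q=s$, so that $\beta q=2\beta+d$.
Add an independent $X_0\sim P_X$ to the design.
Exchangeability and Lemma~\ref{lem:pack} give $\E h(X_0)^{2\beta+d}\le C/(n+1)$. \qed

\subsection{A lower bound for interval rules}

For a cube $J$, let $J^\circ$ be the closed concentric cube of half its side.

\begin{lemma}\label{lem:assouad}
Assume the conditions on $\low,\up,r_0,H$ in Corollary~\ref{cor:holder}.
Let $\mathcal J$ be a countable family of disjoint cubes with sides $h_J\le1$ and $NP_X(J)h_J^{2\beta}\le A_0$.
For each of the three losses and every rule,
\[
\sup_{\Pi\in\FF_\beta}\E_\Pi\LL\ge c(A_0)\Bigl\|\sum_{J\in\mathcal J}h_J^\beta\mathbf 1_{J^\circ}\Bigr\|_p .
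\]
\end{lemma}

\begin{proof}
By monotone convergence, we may assume that $\mathcal J$ is finite.
Fix a smooth $\psi\colon\R^d\to[0,1]$, supported in $(-1/2,1/2)^d$ and equal to $1$ on $[-1/4,1/4]^d$.
Put $G_0=0$, $G_1(y)=y(1-y)$ and $G_2(y)=y(1-y)(1-2y)$.
For $\iota\in\{0,1,2\}^{\mathcal J}$ and $x\in J$, let $\Pi_x^\iota$ have CDF
\[
y+\theta(x)G_{\iota_J}(y)\quad\text{on }[0,1],\qquad\theta(x)=ah_J^\beta\psi\bigl((x-x_J)/h_J\bigr),
\]
where $x_J$ is the center of $J$ and $a\le1/2$ is a small constant.
Outside the cubes, let $\Pi_x^\iota$ be uniform.

\emph{Admissibility.}
The densities lie in $[1/2,3/2]$, so \textbf{A1} holds.
By the implicit function theorem, each quantile is a smooth function of $\theta$.
It therefore differs from a constant by bumps with disjoint supports, whose derivatives of order $i\le\lceil\beta\rceil$ are at most $Cah_J^{\beta-i}$.
The sum of the bumps has H\"older norm at most $Ca$.
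Thus $\Pi^\iota\in\FF_\beta$ for small $a$.

\emph{Separation.}
The difference $G_1(z+\tau)-G_1(z)=\tau(\alpha-2z)$ vanishes only at $z=\alpha/2$.
There the corresponding difference for $G_2$ is $-2G_2(\alpha/2)\ne0$.
By compactness, $\max_i|G_i(z+\tau)-G_i(z)|\ge c_\alpha>0$ on $[0,\alpha]$.
Let $e_0,e_1,e_2$ be the coverage errors of any interval under the three laws at $x\in J^\circ$.
Compare it with a nested interval of length $\tau$, as in the proof of Theorem~\ref{th:price}.
This gives $|e_i-e_0|\ge\theta(c_\alpha-|e_0|)$ for some $i$, whence $\sum_i|e_i|\ge c_\alpha\theta/2$.
Under $G_2$, both oracle quantiles move outward by at least $\frac23\theta G_2(\alpha/2)$.
The three truncated length errors, and hence the three endpoint errors, thus also sum to at least $c\theta$.

\emph{Averaging.}
Fix all coordinates of $\iota$ except $\iota_J$.
By (T3), the sample laws for $\iota_J=1,2$ are within total variation $a\sqrt{A_0/2}\le1/4$ of the law for $\iota_J=0$.
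The minimum of the three laws therefore has mass at least $1/2$.
Under the uniform prior on $\iota$, the pointwise loss at $x\in J^\circ$ thus has mean at least $ch_J^\beta$.
Minkowski's integral inequality completes the proof.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:holder}}

\emph{Part (a).}
Fit $\widetilde f_\pm$ on $n=\lfloor N/2\rfloor$ pairs and sort them.
Put $\xi=1\wedge\widehat D$ and $T=1\vee n\int\xi^s\rmd P_X$.
Theorem~\ref{th:lp} gives $\E T\le C$.
The nonincreasing rearrangement of $T^{-1/s}\xi$ is feasible for $\omega_p(n)$.
By the Hardy--Littlewood rearrangement inequality, $\|\xi\|_p\le T^{1/s}\omega_p(n)$.
For $p=\infty$ this is immediate, because $\omega_\infty=1$.
As $s>2$, the root mean square of $\|\xi\|_p$ is at most $C\omega_p(n)$.

Calibrate on the remaining pairs as in case (i) of Theorem~\ref{th:joint}.
We have $\Delta\le\omega_p$, since $\xi^s\le\xi^2$ and $\|\xi\|_1\le\|\xi\|_p$ whenever $0\le\xi\le1$.
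Rescaling $\xi$ gives $\omega_p(n)\le3^{1/s}\omega_p(N)$.
This proves (a) for $\Lend_p$, which bounds the other two losses up to a constant.

\emph{Part (b).}
Take a feasible $\xi$ of norm at least $\omega_p(N)/2$.
Let $E_j=\{h_{j+1}^\beta<\xi\le h_j^\beta\}$ and $M_j=\lceil N|E_j|h_j^{2\beta}\rceil$.
Then
\[
\sum_{j\ge0}M_jh_j^d\le2^{\beta s}N\int\xi^s+2\le2^{\beta s}+2 .
\]
Choose an integer $i$ with $2^{-id}(2^{\beta s}+2)\le1/2$.
Placing the largest cubes first, we can find disjoint dyadic cubes in $[0,1]^d$: one of side $1/2$, and $M_j$ of side $2^{-i}h_j$ for each $j$.
Assign $\{\xi=0\}$ to the first cube.
Split $E_j$ into $M_j$ sets of equal measure, and assign one to each cube of its size.

Map a point $z$ assigned to $J$ to $x_J+(h_Jz/4,0,\dots,0)\in J^\circ$.
This map is injective.
Let $P_X$ and $Q_X$ be the images of $\mathrm dz$ and $w^\downarrow(z)\rmd z$; their ratio has the required law.
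All cubes but the first satisfy $NP_X(J)h_J^{2\beta}\le1$, and $h_J^\beta\ge2^{-i\beta}\xi(z)$ for $z$ assigned to $J$.
Lemma~\ref{lem:assouad} gives the claim.

\emph{Part (c).}
Let $j$ be the finest level with $nh_j^{2\beta+d}\ge4A_02^{ld}$.
If there is none, $n$ is bounded and the upper bound is trivial.
Each depth-$l$ subcube of a level-$j$ cube has expected count at least $2k_j$.
By Chernoff's bound and $(*)$, each $x$ is certified at level $j$ except with probability $2^{ld}e^{-k_j/4}\le C_qh_j^{\beta q}$.
Then \eqref{eq:point} gives $\sup_x\E|\widetilde f(x)-f(x)|^q\le C_qn^{-q/s}$.
Taking $q=p\vee2$ and applying Theorem~\ref{th:joint}(i) and \eqref{eq:symdiff} proves the upper bound.

For the lower bound, Theorem~\ref{th:price} supplies the term $\Delta(N)$.
Put $h=N^{-1/(2\beta+d)}$, and consider the $2^d$ grids of side $h$ shifted by the vectors in $\{0,h/2\}^d$.
Their cubes $J^\circ$ cover $\R^d$, so for one grid they carry target mass at least $2^{-d}$.
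Since $NP_X(J)h^{2\beta}\le A_0$, Lemma~\ref{lem:assouad} supplies the term $N^{-\beta/(2\beta+d)}$. \qed

\begin{thebibliography}{99}\small
\bibitem{crc} A.~N. Angelopoulos, S.~Bates, A.~Fisch, L.~Lei, and T.~Schuster. Conformal risk control. \emph{ICLR}, 2024.
\bibitem{areces} F.~Areces, C.~Cheng, J.~Duchi, and R.~Kuditipudi. Two fundamental limits for uncertainty quantification in predictive inference. \emph{COLT}, 2024.
\bibitem{ak} B.~Awerbuch and R.~Kleinberg. Online linear optimization and adaptive routing. \emph{J. Comput. System Sci.}, 74, 2008.
\bibitem{blm} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{brownlow} L.~D. Brown and M.~G. Low. A constrained risk inequality with applications to nonparametric functional estimation. \emph{Ann. Statist.}, 24, 1996.
\bibitem{chaudhuri} P.~Chaudhuri. Nonparametric estimates of regression quantiles and their local Bahadur representation. \emph{Ann. Statist.}, 19, 1991.
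\bibitem{holmstedt} T.~Holmstedt. Interpolation of quasi-normed spaces. \emph{Math. Scand.}, 26, 1970.
\bibitem{isaev} R.~Isaev, A.~Conrad, D.~Belomestny, E.~Moulines, and S.~Samsonov. Conformalized quantile regression and minimax limits of fixed-score calibration under known covariate shift. arXiv:2609.24929, 2026.
\bibitem{lt} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{levy} P.~L\'evy. Sur une g\'en\'eralisation du th\'eor\`eme de Rolle. \emph{C. R. Acad. Sci. Paris}, 198, 1934.
\bibitem{li} Z.~Li. Finite-sample optimal conformal prediction sets under covariate shift. arXiv:2610.37866, 2026.
\bibitem{ma} C.~Ma, R.~Pathak, and M.~J. Wainwright. Optimally tackling covariate shift in RKHS-based nonparametric regression. \emph{Ann. Statist.}, 51, 2023.
\bibitem{massart} P.~Massart. The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Ann. Probab.}, 18, 1990.
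\bibitem{min} Y.~Min, L.~Peng, and C.~Zou. A unified theory of conditional coverage in conformal prediction with applications. arXiv:2605.11602, 2026.
\bibitem{ohn} I.~Ohn. Coverage and shape of conformal highest-density sets: a minimax theory. arXiv:2611.11909, 2026.
\bibitem{pathak} R.~Pathak, C.~Ma, and M.~J. Wainwright. A new similarity measure for covariate shift with applications to nonparametric regression. \emph{ICML}, 2022.
\bibitem{pour1} M.~Pournaderi. Sharp training-conditional coverage for conformal prediction under covariate shift. arXiv:2609.33456, 2026.
\bibitem{pour3} M.~Pournaderi. Sketched calibration for conformal prediction under covariate shift. arXiv:2610.09208, 2026.
\bibitem{pour2} M.~Pournaderi. Weighted conformal prediction under covariate shift: process limits, estimated weights and efficiency. arXiv:2611.20052, 2026.
\bibitem{romano} Y.~Romano, E.~Patterson, and E.~J. Cand\`es. Conformalized quantile regression. \emph{NeurIPS}, 2019.
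\bibitem{shz} J.~Schmidt-Hieber and P.~Zamolodtchikov. Local convergence rates of the nonparametric least squares estimator with applications to transfer learning. \emph{Bernoulli}, 30, 2024.
\bibitem{tibshirani} R.~J. Tibshirani, R.~F. Barber, E.~J. Cand\`es, and A.~Ramdas. Conformal prediction under covariate shift. \emph{NeurIPS}, 2019.
\bibitem{tsybakov} A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem{vovk} V.~Vovk, A.~Gammerman, and G.~Shafer. \emph{Algorithmic Learning in a Random World}. Springer, 2005.
\bibitem{wanggoel} J.~Wang and S.~Goel. Weight clipping for robust conformal inference under unbounded covariate shifts. arXiv:2605.02072, 2026.
\bibitem{huber} L.~Wang, C.~Zheng, W.~Zhou, and W.-X. Zhou. A new principle for tuning-free Huber regression. \emph{Statist. Sinica}, 31, 2021.
\bibitem{zam} P.~Zamolodtchikov. A minimax theory of nonparametric regression under covariate shift. arXiv:2603.05897, 2026.
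\end{thebibliography}

\end{document}
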